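\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathrsfs,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\Es}{E_{\star}}
\newcommand{\EsN}{E_{\star,N}}
\newcommand{\vs}{v_{\star}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Free energy of the pure multi-species spherical models]{Pure multi-species spherical spin glasses: the free energy from a noisy Gibbs sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Subag's formulas for the free energy, ground state energy, critical temperature and maximal multi-samplable overlap of the pure multi-species spherical $p$-spin models. No convergence of free energies is assumed. We observe one Gibbs sample through Gaussian noise. Given the sample, the disorder is strongly log-concave, which forces the posterior overlap to concentrate. Integration by parts gives an equation for this overlap, and integrating over the noise level gives the free energy. The proof uses neither the TAP representation nor a Parisi-type formula.
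\end{abstract}

\maketitle

\section{Introduction}

A multi-species spin glass is a mean-field model whose spins come in several types, with interactions that depend on the types involved. This paper concerns the pure spherical models of this kind, which we now define.

Fix a finite set $\Sp$ of species and integers $p_s\geq1$, $s\in\Sp$, and write $|p|=\sum_s p_s$. Let $N=\sum_s N_s$, where $N_s/N\to\lambda_s>0$ as $N\to\infty$. The \emph{configuration space} is
\[
S_N=\big\{\sigma=(\sigma_s)_{s\in\Sp}:\ \sigma_s\in\R^{N_s},\ |\sigma_s|^2=N_s\big\},
\]
equipped with the product $\mu$ of the uniform probability measures. Two configurations have the overlap vector $R(\sigma,\sigma')$ with entries $R_s(\sigma,\sigma')=\sigma_s\cdot\sigma'_s/N_s$. The \emph{pure $p$-spin Hamiltonian} is the centered Gaussian field with
\[
\E H_N(\sigma)H_N(\sigma')=N\xi(R(\sigma,\sigma')),\qquad \xi(q)=\prod_{s\in\Sp}q_s^{p_s}.
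\]
We realize it, using a tensor $J$ with i.i.d.\ standard normal entries, as
\[
H_N(\sigma)=\sqrt N\,\Big\langle J,\ \bigotimes_{s\in\Sp}\big(\sigma_s/\sqrt{N_s}\big)^{\otimes p_s}\Big\rangle .
\]
With $Z_{N,\beta}=\int e^{\beta H_N}d\mu$, the free energy, ground state energy and Gibbs measure are
\[
F_N(\beta)=\frac1N\E\log Z_{N,\beta},\qquad \EsN=\frac1N\E\max_{S_N}H_N,\qquad dG_{N,\beta}=\frac{e^{\beta H_N}}{Z_{N,\beta}}\,d\mu .
\]

The Parisi formula for multi-species models was proved in \cite{BCMT,Panchenko} for Ising spins and in \cite{BS1} for spherical spins, in both cases for convex $\xi$. A pure model with two or more species is not convex. Subag \cite{SubagII} nevertheless computed its free energy from his generalized TAP approach \cite{SubagI}, under the hypothesis that the free energies of a family of auxiliary mixed models converge. Our purpose is to give a direct proof of his results.

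Following \cite{SubagI}, call $q\in[0,1)^\Sp$ \emph{multi-samplable} at $\beta$ if, for all $n\geq1$ and $\epsilon>0$,
\begin{equation}\label{eq:ms}
\lim_{N\to\infty}\frac1N\log\E G_{N,\beta}^{\otimes n}\big\{|R_s(\sigma^i,\sigma^j)-q_s|<\epsilon\ \text{ for all }i<j\leq n,\ s\in\Sp\big\}=0 .
\end{equation}
It is \emph{maximal} if no other multi-samplable overlap dominates it. Vectors are always compared coordinatewise. Put $a_s=\lambda_s/p_s$ and, for $q\in(0,1)^\Sp$,
\[
V(q)=-\sum_s\lambda_s\log(1-q_s),\qquad U(q)=1+\sum_s p_s\frac{1-q_s}{q_s},\qquad \Phi=\frac VU,\qquad \Omega=VU .
\]
For $v\in\R$, denote the positive root of $\Gamma(\Gamma+v)=a_s$ by
\[
\Gamma_s(v)=\tfrac12\big(\sqrt{v^2+4a_s}-v\big).
\]
The next two statements are Theorems 1 and 2 of \cite{SubagII}, with the convergence hypothesis omitted.

\begin{thm}[Ground state energy and critical parameters]\label{thm:1}
Let $|p|\geq3$. The limits $F(\beta)=\lim F_N(\beta)$ and $\Es=\lim\EsN$ exist, and there is $\beta_c>0$ such that $F(\beta)=\beta^2/2$ if and only if $\beta\leq\beta_c$. Moreover:
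\begin{enumerate}
\item The system
\begin{equation}\label{eq:qc}
\frac{a_sq_s^2}{1-q_s}=\Phi(q),\qquad s\in\Sp,
\end{equation}
has exactly one solution $q^c\in(0,1)^\Sp$, and $q^c$ is the only maximal multi-samplable overlap at $\beta_c$.
\item $\beta_c=\sqrt{\Phi(q^c)/\xi(q^c)}$.
\item $\Es=\sqrt{\Omega(q^c)}$.
\end{enumerate}
\end{thm}

\begin{thm}[Free energy]\label{thm:2}
Let $|p|\geq3$ and $\beta>\beta_c$, and set $\vs=\sqrt{\Phi(q^c)}$. The equation
\begin{equation}\label{eq:y}
y^2\prod_s\Big(1+\frac{\Gamma_s(\vs)}{y}\Big)^{p_s}=\beta^2
\end{equation}
has two positive solutions. Let $y_\star(\beta)$ be the larger one. The only maximal multi-samplable overlap at $\beta$ is the vector $q=q^\beta$ given by $(1-q_s)/q_s=\Gamma_s(\vs)/y_\star(\beta)$, and
\begin{equation}\label{eq:F}
F(\beta)=\beta\sqrt{\xi(q)}\,\Es+\frac12\sum_s\lambda_s\log(1-q_s)+\frac{\beta^2}2\Big(1-\xi(q)-\xi(q)\sum_s p_s\frac{1-q_s}{q_s}\Big).
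\end{equation}
\end{thm}

The proof in \cite{SubagII} relies on the TAP representation and the Onsager correction of \cite{SubagI}, on a differentiability argument from the single-species paper \cite{SubagPure}, and on a stability criterion from \cite{Subag2nd}. Its convergence hypothesis was recently verified by Chen and Mourrat \cite{CM}. They found the limiting free energy of every multi-species spherical model, using Hamilton--Jacobi equations and cavity computations, and their formula is put in Crisanti--Sommers form in \cite{CIM}. The theorems above are therefore already known unconditionally, and our contribution is the proof. Apart from textbook facts about Gaussian and log-concave measures, recalled in Section \ref{sec:approach}, it uses no earlier result, and it never passes to a mixed model.

Several special cases have been treated by other means. The single-species models are covered by Talagrand's theorem \cite{Talagrand}, for which Huang and Sellke \cite{HS} gave a constructive proof. The bipartite model with $|p|=2$ was solved in \cite{BL}. For the ground state energy, Kivimae \cite{Kivimae} handled two species with large degrees, upper bounds were obtained in \cite{DM,Stojnic}, and Bates and Sohn \cite{BS2} proved a matching lower bound for balanced models.

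We borrow several ideas. Observing a sample through Gaussian noise is Eldan's stochastic localization \cite{Eldan} in the form given in \cite{EM}; it was applied to spin glasses in \cite{EMS}. Recovering an entropy by integrating over the noise level rests on the I-MMSE relation \cite{GSV}, and is familiar from the area arguments of \cite{MMU,DAM}. Deducing overlap concentration from free energy concentration is standard in Bayesian inference; see \cite{BM}. The functions $\Gamma_s$, $\Theta$ and $\Upsilon$, and the use of the convexity of $\Theta$, come from \cite{SubagII}. What lets us apply the Bayesian tools below the critical temperature is the log-concavity in Lemma \ref{lem:lc}. We do not know an earlier use of it in this form, although the convexity of $\log Z_{N,\beta}$ in the disorder has been used for related purposes by W.-K. Chen \cite{WKChen}.

Section \ref{sec:approach} describes the approach and states the probabilistic input, Proposition \ref{prop:main}, which is proved in Section \ref{sec:prop}. In Section \ref{sec:solve} we solve the resulting equations. The two theorems are deduced in Section \ref{sec:thms}.

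\section{\label{sec:approach}Observing a Gibbs sample through noise}

From now on $|p|\geq3$, and we abbreviate $H=H_N$, $G=G_{N,\beta}$ and $Z=Z_{N,\beta}$.

We begin with two standard facts. First, let $X$ have density $e^{-W}$ on $\R^d$ with $\nabla^2W\succeq I$, and let $f$ be $L$-Lipschitz. By the Bakry--\'Emery criterion and Herbst's argument \cite[Chapter 5]{BGL},
\begin{equation}\label{eq:herbst}
\E e^{\theta(f(X)-\E f(X))}\leq e^{\theta^2L^2/2}\qquad\text{for all }\theta\in\R .
\end{equation}
In particular, $\Var f(X)\leq L^2$ and $\Prob(|f(X)-\E f(X)|>\epsilon)\leq2e^{-\epsilon^2/2L^2}$.

Second, let $\sqrt N M$ be the maximum of $\langle J,e_1\otimes\dots\otimes e_{|p|}\rangle$ over unit vectors $e_j$. Since $1-\prod r_j\leq\sum(1-r_j)$ for $r_j\in[-1,1]$, the Sudakov--Fernique inequality gives $\E M\leq|p|$. By Gaussian concentration, $\E M^2\leq|p|^2+1$ and $\Prob(M>|p|+1)\leq e^{-N/2}$. By multilinearity,
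\begin{equation}\label{eq:lip}
|H(\sigma)|\leq MN,\qquad |H(\sigma)-H(\sigma')|\leq MN\sum_s p_s\frac{|\sigma_s-\sigma'_s|}{\sqrt{N_s}} .
\end{equation}
For $0<\delta\leq1$, the points with $|\sigma_s-\sigma_s^*|\leq\delta\sqrt{N_s}$ for all $s$, where $\sigma^*$ maximizes $H$, have $\mu$-measure at least $(\delta/3)^N$. Hence
\begin{equation}\label{eq:gs}
0\leq\EsN-F_N(\beta)/\beta\leq|p|^2\delta+\beta^{-1}\log(3/\delta).
\end{equation}

Now fix $\beta\geq0$. Given $J$, draw $x$ from $G$, and let $g=(g_s)_{s\in\Sp}$ be an independent standard Gaussian vector in $\R^N$. The symbols $\Prob$ and $\E$ refer to all the randomness. The group $\prod_sO(N_s)$ acts on $x$, $J$ and $g$ simultaneously and preserves their joint law.

\begin{lem}\label{lem:lc}
The sample $x$ has law $\mu$. If $f(x,J,g)$ is invariant under $\prod_sO(N_s)$ and $L$-Lipschitz in $(J,g)$, then it satisfies \eqref{eq:herbst}.
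\end{lem}

\begin{proof}
The group acts transitively on $S_N$. Thus $x$ is uniform and $\E[f\,|\,x]$ does not depend on $x$. Given $x$, the density of $(J,g)$ is proportional to $e^{-W}$, where
\[
W=\tfrac12|J|^2+\tfrac12|g|^2-\beta H(x)+\log Z .
\]
As $H(x)$ is linear in $J$ and $\log Z$ is convex in $J$, we have $\nabla^2W\succeq I$. Apply \eqref{eq:herbst} conditionally on $x$.
\end{proof}

For $f=H(x)$ we may take $L=\sqrt N$, which yields
\[
0\leq F_N''(\beta)=\frac1N\E\Var_G(H)\leq\frac1N\Var H(x)\leq1 .
\]
Also $F_N(0)=F_N'(0)=0$. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $F_N\to F$ and $F_N'\to F'$ locally uniformly, with $F'$ Lipschitz. \emph{Until the end of Section \ref{sec:solve}, we work along such a subsequence.} By Gaussian integration by parts, $F_N'(\beta)=\beta(1-\E\,\xi(R(x,\rho)))$, where $\rho$ is a second independent sample from $G$. We set
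\begin{equation}\label{eq:w}
w(\beta):=\beta^2-\beta F'(\beta)=\lim_N\beta^2\,\E\,\xi(R(x,\rho)).
\end{equation}
The function $w$ is locally Lipschitz. It is nonnegative because $\xi(R(\cdot,\cdot))$ is a positive semidefinite kernel. It is positive for $\beta>|p|$, because $F_N'\leq\E M\leq|p|$.

For $t\in[0,\infty)^\Sp$, consider the noisy observation $Y_s=t_sx_s+\sqrt{t_s}\,g_s$, $s\in\Sp$. By Bayes' formula, the law of $x$ given $(J,Y)$ is
\[
\nu(d\sigma)\propto e^{\beta H(\sigma)+Y\cdot\sigma}\mu(d\sigma).
\]
Let $\sigma,\sigma',\sigma^1,\sigma^2,\dots$ be further independent samples from $\nu$. Given $(J,Y)$, these samples \emph{together with $x$} are i.i.d. Define
\[
q_{N,s}(t)=\E R_s(x,\sigma)=\frac1{N_s}\E\big|\E[x_s\,|\,J,Y]\big|^2\in[0,1].
\]
An observation at a smaller $t$ can be produced from $Y$ by rescaling and adding independent noise. By Jensen's inequality, $q_N$ is therefore nondecreasing in $t$.

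We follow the ray $t(\tau)=(\tau/a_s)_{s\in\Sp}$. For our fixed $\beta$, Helly's theorem provides a further subsequence along which
\[
q(\tau):=\lim_Nq_N(t(\tau))
\]
exists for all $\tau>0$. We arrange that the analogous limit $q^\circ(\tau)$ for $\beta=0$ exists as well. The function $q$ is nondecreasing. We call $\tau>0$ \emph{regular} if $q$ is continuous at $\tau$; all but countably many $\tau$ are regular.

\begin{prop}\label{prop:main}
Let $\beta\geq0$ and $w=w(\beta)$.
\begin{enumerate}
\item For regular $\tau$, the vector $q=q(\tau)$ satisfies, for every $s\in\Sp$,
\begin{equation}\label{eq:fp}
a_sq_s=(1-q_s)\Big(\tau-w+\frac{\beta^2}{p_s}\partial_s\xi(q)\Big).
\end{equation}
In particular, $q_s(\tau)<1$ and $q_s^\circ(\tau)=\tau/(\tau+a_s)$.
\item We have
\begin{equation}\label{eq:area}
\beta F'(\beta)-F(\beta)=\lim_{T\to\infty}\frac12\int_0^T\sum_sp_s\big(q_s(\tau)-q_s^\circ(\tau)\big)\,d\tau .
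\end{equation}
\item With the limit in \eqref{eq:ms} taken along the subsequence, $q(0+)$ is multi-samplable and dominates every multi-samplable overlap.
\end{enumerate}
\end{prop}

These statements determine $F$. When $w>0$, only one nondecreasing function solves \eqref{eq:fp}. Then \eqref{eq:area} becomes a first-order differential equation for $F$, which we will integrate explicitly.

\section{\label{sec:prop}The posterior overlap: proof of Proposition \ref{prop:main}}

Write $t_s=r_s^2$ and define
\[
\psi_N(r)=\frac1N\log\int\exp\Big(\beta H(\sigma)+\sum_s(r_s^2x_s+r_sg_s)\cdot\sigma_s\Big)d\mu(\sigma).
\]
This function is invariant, and it is Lipschitz in $(J,g)$ with constant $\sqrt{(\beta^2+|r|^2)/N}$. By Lemma \ref{lem:lc}, a fixed deviation of $\psi_N(r)$ from its mean has exponentially small probability.

The derivative in $r_s$ of the exponent is $L_s(\sigma)=(2r_sx_s+g_s)\cdot\sigma_s$, and
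\begin{equation}\label{eq:L}
r_sL_s(\sigma)=Y_s\cdot\sigma_s+r_s^2N_sR_s(x,\sigma).
\end{equation}
Since $(Y,\sigma)$ and $(Y,x)$ have the same law, $Y_s\cdot\sigma_s$ is distributed as $Y_s\cdot x_s$, which is normal with mean and variance $r_s^2N_s$. Taking expectations in \eqref{eq:L} gives
\begin{equation}\label{eq:dpsi}
\partial_{r_s}\E\psi_N=\frac{N_s}Nr_s\big(1+q_{N,s}(t)\big).
\end{equation}

\begin{lem}\label{lem:conc}
Let $\tau$ be regular and $t=t(\tau)$. For every $\epsilon>0$ there is $\kappa>0$ such that, for all $s$ and all large $N$,
\[
\Prob\big(|R_s(x,\sigma)-q_s(\tau)|>\epsilon\big)\leq e^{-\kappa N}.
\]
\end{lem}

\begin{proof}
Let $\ell=\lambda_sr_s(1+q_s(\tau))$, and let $e_s$ be the coordinate vector in $\R^\Sp$. For small $\delta>0$, every $t'$ close enough to $t$ lies between $t(\tau-\delta)$ and $t(\tau+\delta)$. By monotonicity of $q_N$, regularity of $\tau$ and \eqref{eq:dpsi}, we can therefore fix $h\in(0,\epsilon/8)$ such that, for large $N$,
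\[
\big|\E\psi_N(r\pm he_s)-\E\psi_N(r)\mp h\ell\big|\leq h\epsilon/8 .
\]
Outside an event of exponentially small probability, $\psi_N(r)$ and $\psi_N(r\pm he_s)$ are within $h\epsilon/8$ of their means. Replacing $r$ by $r\pm he_s$ adds $\pm hL_s+h^2x_s\cdot\sigma_s\geq\pm hL_s-h^2N$ to the exponent. Hence, outside that event,
\[
\frac1N\log\int e^{\pm h(L_s-N\ell)}d\nu\leq\psi_N(r\pm he_s)-\psi_N(r)\mp h\ell+h^2\leq\frac{h\epsilon}2 ,
\]
and Markov's inequality gives $\nu(|L_s/N-\ell|>\epsilon)\leq2e^{-Nh\epsilon/2}$.

Thus $L_s(\sigma)/N\to\ell$ in probability, at an exponential rate. The same is true of the convergence $Y_s\cdot\sigma_s/N\to\lambda_sr_s^2$. The lemma now follows from \eqref{eq:L}.
\end{proof}

By exchangeability, Lemma \ref{lem:conc} applies to any two of $x,\sigma,\sigma',\sigma^1,\dots$

\subsection{Proof of Part (1)}

Fix $s$, and let $X=\sigma_s-R_s(x,\sigma)x_s$ be the projection of $\sigma_s$ onto the tangent space at $x_s$. As a vector field in $x_s$ on the sphere, $X$ has divergence $-(N_s-1)R_s(x,\sigma)$. Given $(J,Y,\sigma)$, the law of $x$ is $\nu$. Integrating by parts on the sphere and using $X\cdot x_s=0$, we get
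\begin{equation}\label{eq:ward}
(N_s-1)\,\E R_s(x,\sigma)=\E\,\mathcal W,\qquad\text{where }\ \mathcal W=X\cdot\big(\beta\nabla_sH(x)+\sqrt{t_s}\,g_s\big).
\end{equation}

We compute $\E\,\mathcal W$ by Gaussian integration by parts in $(J,g)$. Given $(J,g)$, the density of $(x,\sigma)$ with respect to $\mu\otimes\mu$ is
\[
\frac{e^{\beta H(x)}}{Z}\cdot\frac{e^{\beta H(\sigma)+Y\cdot\sigma}}{e^{N\psi_N}} .
\]
For fixed $x,\sigma,z\in S_N$ and Gaussian $(J,g)$, the variable $\mathcal W$ is centered Gaussian. Its covariances with $\beta H(z)$ and with $Y\cdot z$ are $N\beta^2\partial_s\xi(R(x,z))K(z)$ and $t_sN_sK(z)$, respectively, where
\[
K(z)=X\cdot z_s/N_s=R_s(\sigma,z)-R_s(x,\sigma)R_s(x,z).
\]
Put $b(z)=\beta^2\partial_s\xi(R(x,z))+t_sN_s/N$, and let $\rho$ be a sample from $G$ that is independent of everything else given $J$. Since $K(x)=0$, only three of the four factors in the density contribute:
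\begin{equation}\label{eq:ibp}
\frac1N\E\,\mathcal W=\E\big[b(\sigma)K(\sigma)-b(\sigma')K(\sigma')\big]-\beta^2\,\E\big[\partial_s\xi(R(x,\rho))K(\rho)\big].
\end{equation}
By Lemma \ref{lem:conc}, we have $K(\sigma)\to1-q_s^2$ and $K(\sigma')\to q_s-q_s^2$ in probability. The first expectation therefore tends to $(1-q_s)(\beta^2\partial_s\xi(q)+p_s\tau)$.

For the last term, let $\Sigma$ be the conditional second moment matrix of $(x_s-\sigma_s)/\sqrt{N_s}$ given $(J,Y)$. Again by Lemma \ref{lem:conc},
\[
\E\operatorname{tr}\Sigma^2=\E\big[R_s(\sigma^1-\sigma^2,\sigma^3-\sigma^4)^2\big]\longrightarrow(q_s-q_s-q_s+q_s)^2=0 .
\]
Given $(J,Y)$, the sample $\rho$ is independent of $(x,\sigma)$, so
\[
\E\big[R_s(x-\sigma,\rho)^2\big]=\E[\rho_s\cdot\Sigma\rho_s]/N_s\leq\E\|\Sigma\|_{\rm op}\longrightarrow0 .
\]
Hence $K(\rho)-(1-q_s)R_s(x,\rho)\to0$ in probability. Because the model is pure, $R_s\,\partial_s\xi(R)=p_s\xi(R)$. By \eqref{eq:w}, the last term of \eqref{eq:ibp} thus tends to $-(1-q_s)p_sw$. Now \eqref{eq:ward} gives
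\[
\lambda_sq_s=(1-q_s)\big(\beta^2\partial_s\xi(q)+p_s\tau-p_sw\big),
\]
which is \eqref{eq:fp}. The two consequences stated after \eqref{eq:fp} follow at regular points, and then everywhere by monotonicity.\qed

\subsection{Proof of Part (2)}

Take $t=t(\tau)$. Let $\nu^\circ\propto e^{Y\cdot\sigma}\mu$ and
\[
\Delta_N(\tau)=\frac1N\E\log\int e^{\beta H}d\nu^\circ .
\]
Since $x$ is uniform, the law of $(x,Y)$ does not depend on $\beta$. So $\Delta_N$ is the difference between $\E\psi_N$ at $\beta$ and $\E\psi_N$ at $\beta=0$. As $\Delta_N(0)=F_N(\beta)$, \eqref{eq:dpsi} and bounded convergence give
\[
\lim_N\Delta_N(T)=F(\beta)+\frac12\int_0^T\sum_sp_s\big(q_s(\tau)-q^\circ_s(\tau)\big)\,d\tau .
\]

Let $\sigma^\circ$ be a sample from $\nu^\circ$ at $\tau=T$. The convex function $\theta\mapsto\log\int e^{\theta H}d\nu^\circ$ has slope $\int Hd\nu^\circ$ at $0$ and slope $\int Hd\nu$ at $\beta$. Therefore
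\[
\frac\beta N\E H(\sigma^\circ)\leq\Delta_N(T)\leq\frac\beta N\E H(\sigma)=\frac\beta N\E H(x)=\beta F_N'(\beta).
\]
We have $\E|x_s-\sigma^\circ_s|^2/N_s\to2(1-q_s^\circ(T))=2a_s/(T+a_s)$. By \eqref{eq:lip} and the Cauchy--Schwarz inequality, the two bounds on $\Delta_N(T)$ differ by $O(T^{-1/2})$ in the limit $N\to\infty$. Letting $T\to\infty$ proves \eqref{eq:area}.\qed

\subsection{Proof of Part (3)}

Fix $n$ and $\epsilon$, and let $\mathcal A$ be the event in \eqref{eq:ms} for $q=q(0+)$. For all small regular $\tau$, Lemma \ref{lem:conc} gives $\E\nu^{\otimes n}(\mathcal A)\to1$. On the event $|g|^2\leq2N$, whose probability tends to one, we have $|Y\cdot\sigma|\leq C\sqrt\tau N$ on $S_N$, with $C$ independent of $\tau\leq1$ and $N$. On this event $G\geq e^{-2C\sqrt\tau N}\nu$, so that
\[
\E G^{\otimes n}(\mathcal A)\geq(1-o(1))\,e^{-2Cn\sqrt\tau N}.
\]
Letting $\tau\to0$ shows that $q(0+)$ is multi-samplable.

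Next, let $\tau$ be regular, and take $\epsilon$ and $\kappa$ as in Lemma \ref{lem:conc}. The kernel $e^{\kappa NR_s}$ is positive semidefinite, so $\pi\mapsto\int e^{\kappa NR_s}d\pi^{\otimes2}$ is a convex function of the measure $\pi$. Since $G=\E[\nu\,|\,J]$, Jensen's inequality yields
\[
\E\int e^{\kappa NR_s}dG^{\otimes2}\leq\E\int e^{\kappa NR_s}d\nu^{\otimes2}\leq e^{\kappa N(q_s(\tau)+\epsilon)}+1 .
\]
By Markov's inequality, $\E G^{\otimes2}\{R_s>q_s(\tau)+2\epsilon\}\leq2e^{-\kappa\epsilon N}$. Every multi-samplable overlap is therefore at most $q(\tau)$, and we let $\tau\to0$.\qed

\section{\label{sec:solve}Solving the equations}

The rest of the argument is calculus. Each $\Gamma_s$ is a decreasing, strictly convex bijection from $\R$ to $(0,\infty)$, with $\Gamma_s'=-\Gamma_s/(2\Gamma_s+v)$. Hence
\[
\Theta(v)=v+\sum_sp_s\Gamma_s(v)
\]
is strictly convex, with $\Theta'(0)=1-|p|/2<0$ and $\Theta'(\infty)=1$. Let $v_0>0$ be its minimizer. Define the following functions of $(y,v)\in(0,\infty)\times\R$:
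\begin{gather*}
Q_s=\frac y{y+\Gamma_s(v)},\qquad\Upsilon=\frac{y^2}{\xi(Q)},\qquad u=y(v-y),\\
D=\frac{y^2}2-yv-\frac y2\sum_sp_s\Gamma_s(v)+\frac12\sum_s\lambda_s\log\Big(1+\frac y{\Gamma_s(v)}\Big),\\
A=2-\sum_sp_s(1-Q_s),\qquad B=\sum_sp_s\frac{1-Q_s}{2\Gamma_s(v)+v}>0 .
\end{gather*}
From $1-Q_s=\Gamma_s/(y+\Gamma_s)$ and the formula for $\Gamma_s'$ we obtain
\begin{equation}\label{eq:dU}
d\log\Upsilon=\frac Ay\,dy-B\,dv,\qquad A+(v-2y)B=2\Theta'(v).
\end{equation}
Using $\lambda_s=p_s\Gamma_s(\Gamma_s+v)$, we also find
\begin{align*}
\partial_yD&=y-v-\frac12\sum_sp_s\Gamma_s\Big(1-\frac{\Gamma_s+v}{\Gamma_s+y}\Big)=\frac{y-v}2A,\\
\partial_vD&=-y-\frac y2\sum_sp_s\Gamma_s'\Big(1+\frac{\Gamma_s+v}{\Gamma_s+y}\Big)=-y\Theta'(v)+\frac u2B .
\end{align*}
In other words,
\begin{equation}\label{eq:dD}
dD=-\frac u2\,d\log\Upsilon-y\Theta'(v)\,dv .
\end{equation}

We record two consequences. First, for fixed $v$, the function $A$ increases from $2-|p|<0$ to $2$ as $y$ runs over $(0,\infty)$. So $\log\Upsilon$ is strictly convex in $\log y$ and tends to $+\infty$ at both ends. Second, $u=0$ on the diagonal $y=v$, so $\frac d{dv}D(v,v)=-v\Theta'(v)$. Thus $D(v,v)$ increases from $0$ on $(0,v_0]$ and then decreases to $-\infty$. It has a unique positive zero $\vs$, and $\vs>v_0$. In Section \ref{sec:thms} we check that this is the $\vs$ of Theorem \ref{thm:2}.

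Fix $\beta>0$. For $0<y<\beta$, the function $\Upsilon(y,\cdot)$ decreases from $\infty$ to $y^2$. Hence the level set $\Upsilon=\beta^2$ is a smooth curve $v=v_\beta(y)$, $0<y<\beta$. We write $u_\beta(y)$ and $D_\beta(y)$ for the values of $u$ and $D$ on it. By \eqref{eq:dU} and \eqref{eq:dD},
\begin{equation}\label{eq:curve}
v_\beta'=\frac A{yB},\qquad u_\beta'=\frac{2\Theta'(v_\beta)}B,\qquad(u_\beta+D_\beta)'=\frac12\sum_sp_s(1-Q_s)\,u_\beta' .
\end{equation}

The solutions of \eqref{eq:fp} in $(0,1)^\Sp$ lie on this curve. Indeed, given such a solution, put $y=\beta\sqrt{\xi(q)}$ and $\gamma_s=y(1-q_s)/q_s$. Then \eqref{eq:fp} says that $a_s/\gamma_s-\gamma_s=y+(\tau-w)/y$ for every $s$. Calling the right-hand side $v$, we get $\gamma_s=\Gamma_s(v)$, and so
\begin{equation}\label{eq:param}
q=Q(y,v_\beta(y)),\qquad u_\beta(y)=\tau-w,\qquad y=\beta\sqrt{\xi(q)} .
\end{equation}

\begin{lem}\label{lem:shape}
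Suppose that $u_\beta$ takes a nonpositive value. Then there are $0<y_-\leq y_+<\beta$ such that $u_\beta$ is positive on $(0,y_-]$, decreasing on $[y_-,y_+]$ and strictly increasing on $[y_+,\beta)$. Moreover, $v_\beta<v_0$ exactly on $(y_-,y_+)$. In particular, every point of the curve with $u\leq0$ and $v\geq v_0$ has $y\geq y_+$.
\end{lem}

\begin{lem}\label{lem:value}
If $w(\beta)>0$, there is a unique pair $(y,v)$ with $y>0$, $v\geq v_0$, $\Upsilon(y,v)=\beta^2$ and $u(y,v)=-w(\beta)$. For this pair,
\begin{equation}\label{eq:value}
q(0+)=Q(y,v),\qquad F(\beta)=\tfrac12\beta^2-D(y,v).
\end{equation}
\end{lem}

\begin{lem}\label{lem:const}
Let $\beta_c=\sqrt{\Upsilon(\vs,\vs)}$. Then $F(\beta)=\beta^2/2$ for $\beta\leq\beta_c$. For $\beta>\beta_c$, we have $w(\beta)>0$ and $F(\beta)<\beta^2/2$. In this case the pair in Lemma \ref{lem:value} is $(y_\star(\beta),\vs)$, where $y_\star(\beta)$ is the larger of the two positive roots of $\Upsilon(\cdot,\vs)=\beta^2$. Finally, $y_\star(\beta)\to\vs$ as $\beta\downarrow\beta_c$.
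\end{lem}

\subsection{Proof of Lemma \ref{lem:shape}}

The difference $v_\beta(y)-v_0$ has the sign of $\Upsilon(y,v_0)-\beta^2$, and by \eqref{eq:curve} so does $u_\beta'(y)$. By the strict convexity noted above, $\{y:\Upsilon(y,v_0)\leq\beta^2\}$ is either empty or a compact interval $[y_-,y_+]\subset(0,\beta)$, with strict inequality exactly in its interior. To the left of this set, or everywhere if it is empty, $u_\beta$ is strictly increasing and exceeds $-y^2$. It is therefore positive there. So the set is nonempty, and the assertions follow.\qed

\subsection{Proof of Lemma \ref{lem:value}}

For regular $\tau<w$, \eqref{eq:fp} forces $\partial_s\xi(q(\tau))>0$ for all $s$, so no coordinate of $q(\tau)$ vanishes. By monotonicity, $q(\tau)\in(0,1)^\Sp$ for all $\tau>0$. The function $y(\tau)=\beta\sqrt{\xi(q(\tau))}$ is nondecreasing, and by \eqref{eq:param} it satisfies $u_\beta(y(\tau))=\tau-w$ at regular points. In particular, Lemma \ref{lem:shape} applies.

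Suppose that $y(\tau)\leq y_+$ at a regular $\tau$, and choose a regular $\tau'<\min(\tau,w)$. Since $u_\beta(y(\tau'))<0$, we have $y_-<y(\tau')\leq y(\tau)\leq y_+$. As $u_\beta$ decreases on this range, we get $\tau'\geq\tau$, a contradiction. Thus $y(\tau)$ is the preimage of $\tau-w$ under the strictly increasing restriction of $u_\beta$ to $[y_+,\beta)$. Letting $\tau\downarrow0$ produces a pair $(y,v)$ as required, with $q(0+)=Q(y,v)$. It is unique by Lemma \ref{lem:shape}.

By \eqref{eq:curve} and the change of variables $\tau=w+u_\beta$, for regular $T$,
\[
\frac12\int_0^T\sum_sp_s(1-q_s(\tau))\,d\tau=(u_\beta+D_\beta)(y(T))+w-D(y,v).
\]
As $T\to\infty$, \eqref{eq:fp} gives $1-q_s(T)\sim a_s/T$. Hence, at the corresponding point of the curve, $y(T)\to\beta$ and $\Gamma_s\to0$. Since
\[
u+D=-\frac{y^2}2-\frac y2\sum_sp_s\Gamma_s-\frac12\sum_s\lambda_s\log(1-Q_s),
\]
we obtain
\[
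(u_\beta+D_\beta)(y(T))=-\frac{\beta^2}2+\frac12\sum_s\lambda_s\log\frac T{a_s}+o(1).
\]
On the other hand, $\int_0^Tp_s(1-q_s^\circ(\tau))\,d\tau=\lambda_s\log(T/a_s)+o(1)$. The logarithms cancel in \eqref{eq:area}, leaving $\beta F'-F=\beta^2/2-w+D(y,v)$. As $\beta F'=\beta^2-w$, this is \eqref{eq:value}.\qed

\subsection{Proof of Lemma \ref{lem:const}}

The set $\{w>0\}$ is open and nonempty. Let $I$ be one of its components, and let $(y,v)$ be the pair of Lemma \ref{lem:value}, viewed as a function of $\beta\in I$. It satisfies $v_0\leq v<y<\beta$, so it is continuous by compactness and uniqueness.

By \eqref{eq:dU}, the map $(y,v)\mapsto(\log\Upsilon,u)$ has Jacobian determinant $2\Theta'(v)$. On the open subset of $I$ where $v>v_0$, the inverse function theorem therefore shows that $(y,v)$ is locally Lipschitz in $\beta$. Differentiating $D(y,v)=\beta^2/2-F(\beta)$ there and using \eqref{eq:dD}, we get almost everywhere
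\[
\frac w\beta-y\Theta'(v)\frac{dv}{d\beta}=\beta-F'(\beta)=\frac w\beta .
\]
So $v$ is locally constant wherever it exceeds $v_0$. Being continuous, it is constant on $I$.

By \eqref{eq:dU}, $A=2\Theta'(v)+(2y-v)B>0$ at our pair. Hence $y$ is the larger of the two roots of $\Upsilon(\cdot,v)=\beta^2$, and it increases with $\beta$. Then $w=y(y-v)$ increases on $I$ as well, so $I$ has no finite right endpoint. It follows that $\{w>0\}=(\beta_1,\infty)$ for some $\beta_1\geq v_0$.

Since $(\beta^2/2-F)'=w/\beta$, we have $F=\beta^2/2$ on $[0,\beta_1]$ and $F<\beta^2/2$ afterwards. As $\beta\downarrow\beta_1$, we have $w\to0$, that is, $y\to v$. Then \eqref{eq:value} gives $D(v,v)=0$. Thus $v=\vs$ and $\beta_1^2=\Upsilon(\vs,\vs)=\beta_c^2$.\qed

\section{\label{sec:thms}Proof of Theorems \ref{thm:1} and \ref{thm:2}}

Lemmas \ref{lem:value} and \ref{lem:const} determine $F$ independently of the subsequence. Hence $F_N$ converges, and $\beta_c$ is the critical inverse-temperature.

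\subsection{The formulas}

For $v>0$ and $q\in(0,1)^\Sp$, the equalities $a_sq_s^2/(1-q_s)=v^2$, $s\in\Sp$, are equivalent to $q=Q(v,v)$. For this $q$,
\[
vU(q)=\Theta(v),\qquad2D(v,v)=V(q)-v^2U(q).
\]
So $q$ solves \eqref{eq:qc} if and only if $q=Q(v,v)$ for some $v>0$ with $D(v,v)=0$. The unique solution is therefore $q^c=Q(\vs,\vs)$, and
\[
\Phi(q^c)=\vs^2,\qquad\beta_c^2=\frac{\vs^2}{\xi(q^c)},\qquad\Omega(q^c)=\vs^2U(q^c)^2=\Theta(\vs)^2 .
\]
In particular, \eqref{eq:y} is the equation $\Upsilon(y,\vs)=\beta^2$, and $q^\beta=Q(y_\star(\beta),\vs)$.

For $\beta>\beta_c$, write $y=y_\star(\beta)$ and $q=q^\beta$. Then \eqref{eq:value} reads
\[
F(\beta)=y\,\Theta(\vs)+\frac12\sum_s\lambda_s\log(1-q_s)+\frac12\Big(\beta^2-y^2-y\sum_sp_s\Gamma_s(\vs)\Big).
\]
As $\beta\to\infty$, \eqref{eq:y} shows that $y/\beta\to1$ and that the last bracket stays bounded. The logarithms are $O(\log\beta)$. Thus $F(\beta)/\beta\to\Theta(\vs)$, and \eqref{eq:gs} gives $\EsN\to\Theta(\vs)=\sqrt{\Omega(q^c)}$. Substituting $y=\beta\sqrt{\xi(q)}$ and $\Gamma_s(\vs)=y(1-q_s)/q_s$ in the last display yields \eqref{eq:F}.

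\subsection{The maximal multi-samplable overlap}

Let $\beta>\beta_c$. Every subsequence has a further subsequence to which Proposition \ref{prop:main} applies, and along it $q(0+)=q^\beta$ by \eqref{eq:value}. By Part (3) of the proposition, $q^\beta$ is multi-samplable along the full sequence and dominates every multi-samplable overlap. It is therefore the only maximal one.

It remains to treat $\beta_c$. Fix $n$ and $\epsilon$, and let $\mathcal A$ be the event in \eqref{eq:ms} for $q=q^c$. Since $q^\beta\to q^c$ as $\beta\downarrow\beta_c$, we have $\E G_{N,\beta}^{\otimes n}(\mathcal A)=e^{-o(N)}$ for all $\beta>\beta_c$ close to $\beta_c$. By \eqref{eq:lip}, outside an event of probability at most $e^{-N/2}$,
\[
G_{N,\beta_c}\geq e^{-2(|p|+1)(\beta-\beta_c)N}\,G_{N,\beta}.
\]
Hence $\liminf\frac1N\log\E G_{N,\beta_c}^{\otimes n}(\mathcal A)\geq-2n(|p|+1)(\beta-\beta_c)$. Letting $\beta\downarrow\beta_c$ shows that $q^c$ is multi-samplable at $\beta_c$.

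Finally, apply Proposition \ref{prop:main} at $\beta_c$, where $w=0$. Part (3) gives $q(0+)\geq q^c$. By Part (1), $q(0+)\in(0,1)^\Sp$ solves \eqref{eq:fp} with $\tau=0$. By \eqref{eq:param}, it corresponds to a zero $y$ of $u_{\beta_c}$ with $y\geq\beta_c\sqrt{\xi(q^c)}=\vs$. The point $(\vs,\vs)$ lies on the same curve, with $u=0$ and $v>v_0$. By Lemma \ref{lem:shape}, $u_{\beta_c}$ is then strictly increasing on $[\vs,\beta_c)$, so $y=\vs$ and $q(0+)=q^c$. By Part (3), $q^c$ dominates every multi-samplable overlap at $\beta_c$. This completes the proof of both theorems.\qed

\end{document}
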